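\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{thmblank}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\theoremstyle{remark}
\newtheorem*{remblank}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
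\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\inc}{\subseteq}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dlog}{dlog}

\title[Effective Albanese fibrations]{Effective Albanese fibrations in positive characteristic, and their separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal proper variety in positive characteristic with $S^0(X,\omega_X)\neq 0$ and $P_2(X)=1$. We show that its Albanese morphism is a fibration, whatever the Albanese dimension. This was known up to a purely inseparable morphism.

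We also determine exactly in which characteristics and dimensions this fibration must be separable. It is separable in dimension at most three, while in every odd characteristic there are smooth projective fourfolds for which it is not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kawamata proved in \cite{Kaw81} that the Albanese morphism of a complex projective manifold of Kodaira dimension zero is a fibration. Building on Chen and Hacon's characterization of abelian varieties \cite{CH01}, Jiang made this effective:

\begin{thmblank}[{\cite[Theorem 3.1]{Jia11}}]
If a smooth complex projective variety $X$ satisfies $P_1(X)=P_2(X)=1$, then $\alb_X$ is a fibration, that is, $\alb_{X,*}\cO_X=\cO_{\Alb(X)}$.
\end{thmblank}

In characteristic $p>0$, non--effective analogues were obtained in \cite{HP16,HPZ19}, the case of $F$--split varieties in \cite{Eji19}, and effective statements for surfaces in \cite{Fer19,BM26}. The effective result in arbitrary dimension is due to Baudin. It concerns a normal proper variety $X$ with a Weil divisor $D\geq 0$ such that
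\begin{equation}\label{hyp}\tag{$*$}
S^0(X,D;\cO_X(K_X+D))\neq 0\qquad\text{and}\qquad P_2(X,D)=1.
\end{equation}
The first condition says that the Cartier operator fixes a non--zero section of $\omega_X(D)$. For $D=0$, it reads $S^0(X,\omega_X)\neq0$.

\begin{thmblank}[{\cite[Theorem D]{Bau25}}]
If $(X,D)$ satisfies \eqref{hyp}, then $\Alb(X)$ is ordinary, $\alb_X$ is surjective, and the finite part of its Stein factorization is purely inseparable. If moreover $P_p(X,D)\leq p-1$, then $\alb_X$ is a separable fibration.
\end{thmblank}

This leaves two questions: without the bound on $P_p$, is $\alb_X$ a fibration, and is it separable? We answer both. The first answer is yes.

\begin{thmletter}\label{thmA}
If $(X,D)$ satisfies \eqref{hyp}, then $\alb_{X,*}\cO_X=\cO_{\Alb(X)}$.
\end{thmletter}

The second answer depends on the dimensions of the base and of the fibers.

\begin{thmletter}\label{thmB}
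Assume that $(X,D)$ satisfies \eqref{hyp}. Set $g=\dim\Alb(X)$ and $d=\dim X-g$. Then $\alb_X$ is separable in each of the following cases:
\begin{enumerate}
\item $d\leq 1$, or $g\leq 1$, or $p=2$;
\item $h^0(X,\cO_X(2(K_X+D))\otimes\alb_X^*\alpha)\leq 1$ for all $p$--torsion $\alpha\in\Pic^0(\Alb(X))$.
\end{enumerate}
In particular, $\alb_X$ is a separable fibration whenever $\dim X\leq 3$.
\end{thmletter}

\begin{thmletter}\label{thmC}
Let $p$ be odd. There exist pairs $(X,D)$ satisfying \eqref{hyp}, with inseparable Albanese morphism, of each of the following kinds:
\begin{enumerate}
\item $X$ is smooth and projective, $D=0$, and $g\geq 2$ and $d\geq 2$ are arbitrary;
\item $D=0$ and $P_1(X)=P_2(X)=\dots=P_{p-1}(X)=1$;
\item $P_p(X,D)=p$.
\end{enumerate}
\end{thmletter}

Thus \eqref{hyp} forces separability for a given triple $(p,g,d)$ if and only if $p=2$ or $\min(g,d)\leq 1$. Moreover, in the separability criterion $P_p(X,D)\leq p-1$, neither the index $p$ nor the bound $p-1$ can be improved when $p$ is odd.

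\begin{remblank}\leavevmode
\begin{itemize}
\item Take $D=0$ and $d=0$ in Theorem \ref{thmA}. We find that a normal proper variety with $S^0(X,\omega_X)\neq 0$, $P_2(X)=1$ and $b_1(X)=2\dim X$ is birational to an ordinary abelian variety. This special case is \cite[Theorem A]{Bau25} without its separability hypothesis, as predicted there. For smooth surfaces it is contained in \cite{BM26}. Theorem \ref{thmC} shows that the prediction does not extend to fibers of dimension two.
\item For $p=2$, Theorems \ref{thmA} and \ref{thmB} follow from Baudin's theorem.
\item Albanese morphisms with non--reduced fibers appear in \cite[Section 14]{PZ19}, for varieties which are not weakly ordinary. For complex pairs, see \cite{BT26}. We prove nothing when the first condition in \eqref{hyp} fails.
\end{itemize}
\end{remblank}

\subsection{Ideas of the proof}

Let $A=\Alb(X)$ and take $D=0$ for simplicity. By Baudin's theorem, we must show that $K(X)\cap K(A)^{1/p}=K(A)$. Since $A$ is ordinary, $F_*\cO_A$ is the sum of the $p$--torsion line bundles. The Cartier operator therefore turns the unique top form of $X$ into sections $s_\alpha\in H^0(X,\omega_X\otimes\alpha)$, one for each $p$--torsion $\alpha$. Inseparability imposes quadratic relations on these sections. The relations live in the spaces $H^0(X,\omega_X^{2}\otimes\gamma)$, but \eqref{hyp} only controls $\gamma=0$. The examples of Theorem \ref{thmC} come from this gap. For the Stein factorization, we close it in two steps.

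\begin{enumerate}[label=(\arabic*)]
\item \emph{Make the bicanonical divisor move.} We pass to a suitable center of $F$--purity, in the spirit of \cite{AE05,Sch10}. This produces an abelian subvariety $\hB\inc\Pic^0(A)$ along which the bicanonical divisor moves, and such that the relevant relations only involve $\gamma\in\hB$.
\item \emph{Solve the relations.} For $\gamma\in\hB$, all products $s_\alpha s_{\gamma-\alpha}$ deform along $\hB$, so they are proportional by semicontinuity. The $s_\alpha$ then behave like monomials, and the relations lift to a Laurent polynomial ring. Unique factorization and a bound on Newton polytopes show that there are only trivial solutions. The bound comes from the fixed part of $|2K_X+\gamma|$ for general $\gamma\in\hB$, which also plays a key role in \cite{CH01}.
\end{enumerate}
Generic vanishing enters only through Baudin's theorem.

\subsection{Notations}
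\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral. The absolute Frobenius is $F$, and the Cartier operator is $C$.
\item We set $P_m(X,D)=h^0(X,\cO_X(m(K_X+D)))$ and $P_m(X)=P_m(X,0)$.
\item A dominant morphism is \emph{separable} if the extension of function fields is.
\item The dual of an abelian variety $A$ is $\hA$. Points of $\hA$ are closed points, and $\hA[n]$ is the finite group of such points killed by $n$. We use the same letter for a point of $\hA$, its line bundle, and the pullbacks of this line bundle.
\item The perfect closure of a domain $R$ is $R^{\perf}$. On a normal variety, a non--zero element $x$ of the perfect closure of the function field has a $\mathbb{Q}$--divisor $\dv(x)=p^{-e}\dv(x^{p^e})$, for $e\gg0$.
\end{itemize}

\section{Preliminaries}

In this section and the next, we fix a pair $(X,D)$ satisfying \eqref{hyp}, with Albanese morphism $a\colon X\to A$. We write $\cK=K(X)$ and $\cF=K(A)$. By Baudin's theorem, $A$ is ordinary, $\cF\inc\cK$, and the algebraic closure of $\cF$ in $\cK$ is purely inseparable over $\cF$. We also use that for any normal proper variety, $a^*\colon\hA\to\Pic(X)$ is injective and $b_1(X)=2\dim A$ (see \cite[Theorem 2.3.1]{Bau25}).

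\subsection{The Cartier operator and its twists}

By \eqref{hyp}, the space $H^0(X,\omega_X(D))$ is spanned by a rational top form $s$ with $C(s)=s$. Set
\[ M\coloneqq\dv(s)+D\geq 0,\qquad \Phi\colon\cK\to\cK,\quad \Phi(f)\coloneqq C(fs)/s. \]
Then $H^0(X,\cO_X(2M))=k$. The map $\Phi$ is additive, $\Phi(f^ph)=f\Phi(h)$ and $\Phi(1)=1$. If a top form has a pole of order at most $n\in\bZ$ along a prime divisor, then its image under $C$ has a pole of order at most $\lceil n/p\rceil$. As $D\geq0$, it follows that $\Phi^e$ maps $\cO_X(M+N)$ into $\cO_X(M+\lceil N/p^e\rceil)$ for every Weil divisor $N$.

Let $\Lambda=\bigcup_e\hA[p^e]$. For $\gamma\in\Lambda$, let $\cF_\gamma\inc\cF^{\perf}$ consist of $0$ and the elements whose divisor on $A$ is integral of class $\gamma$. This is a one--dimensional $\cF$--vector space, and $\cF_\gamma\cF_\delta=\cF_{\gamma+\delta}$. Since $A$ is ordinary, its Frobenius kernels are diagonalizable, and $F^e_*\cO_A=\bigoplus_{\gamma\in\hA[p^e]}\gamma$ (see e.g.\ \cite{ST16}). At the generic point, this reads
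\[ \cF^{1/p^e}=\bigoplus_{\gamma\in\hA[p^e]}\cF_\gamma. \]
In particular,
\begin{equation}\label{eq:decomp}
\text{every } f\in\cF_\gamma \text{ can be written } f=\sum_{p\delta=\gamma}f_\delta^p \text{ with } f_\delta\in\cF_\delta.
\end{equation}

Set $\cK_\gamma=\cK\cdot\cF_\gamma\inc\cK^{\perf}$. Its non--zero elements have integral divisors of class $a^*\gamma$. Hence the $\cK$--lines $\cK_\gamma$ are pairwise distinct, although they may be linearly dependent. For a Weil divisor $N$, let $\cO_\gamma(N)\cong\cO_X(N)\otimes\gamma$ be the sheaf of those $x\in\cK_\gamma$ with $\dv(x)+N\geq 0$. We write $H_\gamma(N)$ for its space of global sections.

Choose $0\neq\varepsilon\in\cF_\gamma$ and define
\[ \Phi^e_\gamma\colon\cK_{p^e\gamma}\to\cK_\gamma,\qquad \Phi^e_\gamma(x)=\varepsilon\,\Phi^e(x\varepsilon^{-p^e}). \]
This does not depend on $\varepsilon$. We write $\Phi_\gamma=\Phi^1_\gamma$. The following rules are immediate:
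\begin{gather}
\Phi^e_{\gamma+\delta}(xy^{p^e})=y\,\Phi^e_\gamma(x)\ \text{ for } y\in\cK_\delta,\qquad \Phi^{e+e'}_\gamma=\Phi^e_\gamma\circ\Phi^{e'}_{p^e\gamma},\label{eq:rules}\\
\Phi^e_\gamma\colon F^e_*\cO_{p^e\gamma}(M+N)\longrightarrow\cO_\gamma(M+\lceil N/p^e\rceil).\label{eq:poles}
\end{gather}

\begin{notation}
For $\alpha\in\hA[p]$, we set $s_\alpha\coloneqq\Phi_\alpha(1)\in H_\alpha(M)$. Thus $s_0=1$, and $s_\alpha=\Phi^e_\alpha(1)$ for all $e\geq1$. If $s_\alpha\neq0$, we set $M_\alpha\coloneqq M+\dv(s_\alpha)\geq 0$.

Let $\cE\coloneqq\cK\cap\cF^{1/p}$. We write each $y\in\cE$ as $y=\sum_{\alpha\in\hA[p]}y_\alpha$ with $y_\alpha\in\cF_\alpha$. Let $\Gamma\inc\hA[p]$ be the subgroup generated by those $\alpha$ such that $y_\alpha\neq 0$ for some $y\in\cE$.
\end{notation}

Theorem \ref{thmA} amounts to $\Gamma=0$. Note that by \eqref{eq:rules}, every $y\in\cE$ satisfies
\begin{equation}\label{eq:linear}
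\sum_\alpha y_\alpha=y=\Phi(y^p)=\sum_\alpha y_\alpha s_{-\alpha}.
\end{equation}

\subsection{Specializations}\label{sec:spec}

\begin{defn}
A \emph{specialization} is an $\cF$--subalgebra $R\inc\cK$ together with a prime ideal $\fp\inc R$, such that $\Phi(R)\inc R$ and $\Phi(\fp)\inc\fp$. The \emph{trivial} specialization is $(\cK,0)$.
\end{defn}

Fix a specialization, and let $\cL\supseteq\cF$ be the fraction field of $R/\fp$. Reduction modulo $\fp$ extends to a map of $\cF^{\perf}$--algebras $R^{\perf}\to\cL^{\perf}$, written $x\mapsto\overline{x}$. It is defined on each $s_\alpha$, since $\Phi(\cF)\inc R$. The map $\Phi$ descends to $R/\fp$ and extends to $\cL$ by $\Phi(x/y)=\Phi(xy^{p-1})/y$. We set $\cL_\gamma=\cL\cdot\cF_\gamma$ and define $\Phi_\gamma\colon\cL_{p\gamma}\to\cL_\gamma$ as before. These maps satisfy \eqref{eq:rules} and commute with reduction. The lines $\cL_\gamma$ need no longer be distinct.

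Consider the $\hA[p]$--graded algebra and the element
\[ \cA\coloneqq\cL\otimes_{\cF}\cF^{1/p}=\bigoplus_{\alpha\in\hA[p]}\cL_\alpha,\qquad \sigma\coloneqq(\overline{s}_\alpha)_\alpha\in\cA. \]
Let $\mu\colon\cA\to\cL^{1/p}$ be the multiplication map.

\begin{lem}\label{lem:sigma}
Let $c\in\cA$. If $\mu(c)\neq0$, then $c$ is a unit. If $\mu(c)=0$, then $c\sigma=0$.
\end{lem}
\begin{proof}
The first claim holds because $c^p=\mu(c)^p\in\cL$. For the second, write $c=(c_\alpha)_\alpha$. The component of $c\sigma$ of degree $\gamma$ is $\sum_\alpha c_\alpha\Phi_{\gamma-\alpha}(1)=\Phi_\gamma(\mu(c)^p)$.
\end{proof}

Let $\Sigma=\{\alpha\in\hA[p]\mid\overline{s}_\alpha\neq0\}$, and let $U\inc(\cK^{\perf})^\times$ be the group generated by $k^\times$ and the $s_\alpha$ with $\alpha\in\Sigma$. The group $U/k^\times$ is finitely generated and embeds in the group of Weil divisors, so it is free. Choosing a splitting $U=k^\times\times U_0$, we obtain a Laurent polynomial ring
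\[ T\coloneqq k[U_0], \]
whose \emph{monomials} (with non--zero coefficient) are the elements of $U$. Each monomial lies in $\cK_\alpha$ for a unique $\alpha\in\hA[p]$, and this grades $T$ by $\hA[p]$. Sending a monomial $x$ of degree $\alpha$ to $\overline{x}\in\cL_\alpha$ defines a graded ring map $T\to\cA$. Monomials go to units, so we get:

\begin{lem}\label{lem:lift}
Suppose that each homogeneous component of $P\in T$ is zero or a monomial. If $P$ maps to zero in $\cA$, then $P=0$. \qed
\end{lem}

\subsection{Sections which deform}

Let $\hB\inc\hA$ be an abelian subvariety, and let $\cP$ be the pullback of the normalized Poincar\'e bundle to $X\times\hB$. For a coherent sheaf $\cG$ on $X$, let $H^0_{\hB}(\cG)\inc H^0(X,\cG)$ be the space of sections which extend to a section of $\mathrm{pr}_1^*\cG\otimes\cP$ over $X\times W$, for some open neighborhood $W$ of $0\in\hB$.

\begin{lem}\label{lem:deform}\leavevmode
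\begin{enumerate}
\item We have $\dim H^0_{\hB}(\cG)\leq h^0(X,\cG\otimes\gamma)$ for all $\gamma\in\hB$.
\item If $h^0(X,\cG\otimes\gamma)$ is constant for $\gamma\in\hB$ near $0$, then $H^0_{\hB}(\cG)=H^0(X,\cG)$.
\item For $e\geq0$, any morphism $F^e_*\cG\to\cG'$ maps $H^0_{\hB}(\cG)$ into $H^0_{\hB}(\cG')$.
\end{enumerate}
\end{lem}
\begin{proof}
Extensions of linearly independent sections stay independent near $0$. This gives (a) for general $\gamma$, hence for all $\gamma$ by semicontinuity. Part (b) is Grauert's theorem \cite[Section 5]{Mum08}.

Part (c) is clear for $e=0$, so it suffices to show that $H^0_{\hB}(\cG)\inc H^0_{\hB}(F^e_*\cG)$. Let $X'$, $\hB'$ and $\cP'$ be obtained by twisting the $k$--structure so that $F^e\colon X'\to X$ is $k$--linear. The Verschiebung $V\colon\hB\to\hB'$ satisfies $(F^e\times\id)^*\cP\cong(\id\times V)^*\cP'$. Pulling back an extension along $\id\times V$ and applying the projection formula to $F^e\times\id$ gives the required extension.
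\end{proof}

\section{The main theorems}

We write $V^0(2M)=\{\gamma\in\hA\mid H^0(X,\cO_X(2M)\otimes\gamma)\neq0\}$. This is a closed subset of $\hA$.

\subsection{Consequences of a moving bicanonical divisor}

Let $\hB$ be an abelian subvariety contained in $V^0(2M)$. We call $\alpha\in\hA[p]$ \emph{paired} if $s_\alpha s_{\alpha'}\neq0$ for some $\alpha'\in\hA[p]$ with $\alpha+\alpha'\in\hB$.

\begin{prop}\label{prop:moving}\leavevmode
\begin{enumerate}
\item For each $\gamma\in\hB[p]$, the products $s_\alpha s_{\gamma-\alpha}$ with $\alpha\in\hA[p]$ span a $k$--vector space of dimension at most one.
\item Let $\beta\in\hB[p]$ and $0\neq x\in\cK_\beta$. Suppose that for every prime divisor $E$ on $X$, there is a paired $\alpha$ with $2\,|\ord_E(x)|\leq\ord_E(M_\alpha)$. Then $x\in k$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{hyp} and semicontinuity, $h^0(X,\cO_X(2M)\otimes\gamma)=1$ for all $\gamma\in\hB$ near $0$. We now use Lemma \ref{lem:deform} repeatedly. First, $1\in H^0_{\hB}(\cO_X(2M))$. Applying $\Phi_\alpha$ and \eqref{eq:poles} gives $s_\alpha\in H^0_{\hB}(\cO_\alpha(2M))$. If $s_\alpha\neq0$, dividing by it gives $1\in H^0_{\hB}(\cO_X(M+M_\alpha))$. Applying $\Phi^e_{\alpha'}$ with $e\gg0$ gives $s_{\alpha'}\in H^0_{\hB}(\cO_{\alpha'}(M+(M_\alpha)_{\red}))$. Multiplying back by $s_\alpha$, we obtain
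\begin{equation}\label{eq:products}
s_\alpha s_{\alpha'}\in H^0_{\hB}\bigl(\cO_{\alpha+\alpha'}(2M-Z_\alpha)\bigr),\qquad\text{where } Z_\alpha\coloneqq M_\alpha-(M_\alpha)_{\red}\geq0.
\end{equation}
For $\gamma\in\hB[p]$, we have $\dim H^0_{\hB}(\cO_\gamma(2M))\leq h^0(X,\cO_X(2M))=1$. This proves (a).

For (b), consider the effective divisors $Z$ such that $H^0(X,\cO_X(2M-Z)\otimes\gamma)\neq0$ for all $\gamma\in\hB$. They satisfy $Z\leq2M$, as one sees by taking $\gamma=0$. They are closed under taking maxima, by semicontinuity and because $|2M+\gamma|$ has a single member for general $\gamma\in\hB$. So there is a largest one, say $Z$.

By \eqref{eq:products}, we have $Z\geq Z_\alpha$ for every paired $\alpha$. Since $\max(n-1,0)\geq\lfloor n/2\rfloor$ for all integers $n\geq0$, the hypothesis gives $Z+\dv(x)\geq0$. The class of $\dv(x)$ lies in $\hB$, so $Z+\dv(x)$ is again one of our divisors. By maximality $\dv(x)\leq0$, so $x\in k$.
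\end{proof}

\subsection{Making the bicanonical divisor move}

\begin{prop}\label{prop:center}
Let $v\in\cK^{1/p}$ be a non--zero $k$--linear combination of the $s_\alpha$ with $\alpha\in\Gamma$. Then there exist a specialization $(R,\fp)$ with $H_0(pM)\inc R$ and an abelian subvariety $\hB\inc\hA$ with the following properties, where $i$ runs over the cosets of $\hB[p]$ in $\hA[p]$.
\begin{enumerate}
\item We have $\overline{v}\neq0$.
\item If $\sum_{\alpha\in\hA[p]}f_\alpha^px_\alpha=0$ with $f_\alpha\in\cF_\alpha$ and $x_\alpha\in H_0(pM)$, then $\sum_{\alpha\in i}f_\alpha^px_\alpha\in\fp$.
\item For every $y\in\cE$, the partial sum $y_i\coloneqq\sum_{\alpha\in i}y_\alpha$ lies in $\cL$.
\item We have $\hB\inc V^0(2M)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\rho=v^p\in H_0(pM)$ and $N=pM+\dv(\rho)\geq0$.

\medskip\noindent\textbf{Step 1:} \emph{Construction of the specialization, and proof of \textup{(a)}.}

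For $m\in\bZ$ and $\gamma\in\Lambda$, set
\[ S_{m,\gamma}\coloneqq\bigcup_{n\geq0}H_\gamma(mM+nN),\qquad R_m\coloneqq\sum_{\gamma\in\Lambda}\cF_{-\gamma}S_{m,\gamma}\inc\cK. \]
By \eqref{eq:poles}, we have $\Phi_\gamma(S_{1+pm,p\gamma})\inc S_{1+m,\gamma}$. Together with \eqref{eq:decomp} and \eqref{eq:rules}, this gives $\Phi(R_{1+pm})\inc R_{1+m}$. The graded ring $\widetilde{R}=\bigoplus_mR_mt^m\inc\cK[t^{\pm1}]$ contains $\cF$ and $t$, and $\rho t^p$ is a unit in it.

Call a homogeneous ideal $I=\bigoplus I_mt^m$ \emph{compatible} if $\Phi(I_{1+pm})\inc I_{1+m}$ for all $m$. By Zorn's lemma, there is a maximal proper compatible ideal $\fP$.

This ideal is prime. Indeed, let $z\notin\fP$ be homogeneous. The proper ideal $(\fP:z)$ is compatible because $z\Phi(y)=\Phi(z^py)$, so it equals $\fP$. Moreover $t\notin\fP$. Otherwise $\cF_{-\alpha}s_\alpha\inc\Phi(\cF)\inc\fP_1$ for all $\alpha$, and $\fP$ would contain the unit $\rho t^p$.

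Therefore $\fp=\bigcup_m\fP_m$ is a prime ideal of $R=\bigcup_mR_m$, and $\fp\cap R_m=\fP_m$. The pair $(R,\fp)$ is a specialization and $\rho\notin\fp$.

\medskip\noindent\textbf{Step 2:} \emph{Negligible elements.}

Call $x\in\cF_\gamma R$ \emph{negligible} if $\Phi^e(\cF_{-\gamma}x)\inc\fp$ for $e\gg0$. Negligible elements are stable under sums (for fixed $\gamma$) and under multiplication by any $\cF_\delta$. Every $x$ with $\overline{x}=0$ is negligible, and $1$ is not. By \eqref{eq:decomp}, we have $\Phi(\cF_{-\gamma}x)=\sum_{p\delta=\gamma}\cF_{-\delta}\Phi_\delta(x)$. Hence
\begin{equation}\label{eq:negl}
x\text{ is negligible}\iff\Phi_\delta(x)\text{ is negligible for all $\delta$ with }p\delta=\gamma.
\end{equation}
We claim that
\begin{equation}\label{eq:nondeg}
\text{for each } z\in R_m\setminus\fp,\text{ there is } y\in\textstyle\bigcup_{\epsilon\in\Lambda} S_{1-m,\epsilon}\text{ such that $zy$ is not negligible.}
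\end{equation}
Let $I_m$ be the set of $z\in R_m$ such that every element of $zR_{1-m}$ is negligible. Then $\bigoplus I_mt^m$ is an ideal containing $\fP$. It is proper, since $1\in R_1$ is not negligible. It is compatible, since $\Phi(z)y=\Phi(zy^p)$ for $z\in I_{1+pm}$ and $y\in R_{-m}$. So it equals $\fP$, and \eqref{eq:nondeg} follows from the definition of $R_{1-m}$.

\medskip\noindent\textbf{Step 3:} \emph{Construction of $\hB$.}

Let $\Xi$ be the set of $\gamma\in\Lambda$ such that $S_{1,\gamma}$ contains a non--negligible element. Let $\Xi_1\inc\Xi$ be the set of $\gamma$ such that $H_\gamma(M+N)$ does. Note that $0\in\Xi_1$. We show that the Zariski closure $W$ of $\Xi_1$ is an abelian subvariety containing $\Xi$.

Let $x\in H_\gamma(M+nN)$ be non--negligible and let $p^e\geq n$. By \eqref{eq:negl} and \eqref{eq:poles}, some $\Phi^e_\delta(x)\in H_\delta(M+N)$ is non--negligible, so $\gamma\in p^e\Xi_1$. In particular, $W\inc pW$ and $\Xi\inc\bigcup_ep^eW$.

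Multiplication by $p$ permutes the irreducible components of $W$. To see this, assume it for the components of dimension $>r$, and let $Y$ be a component of dimension $r$. Then $Y\inc pY'$ for some component $Y'$. If $\dim Y'>r$, then $pY'$ is a component strictly containing $Y$, which is absurd. So $Y=pY'$, and the map $Y\mapsto Y'$ is injective, hence bijective, on the components of dimension $r$.

It follows that $\Xi\inc W$. Also, each component of $W$ meets $\Lambda$ and is stable under a power of $p$, so it contains $0$.

Next we show that $\dim(W+W)=\dim W$. The $\cF$--vector space
\[ R'\coloneqq\sum_{\gamma\in\Lambda}\cF_{-\gamma}H_\gamma(2M+2N)\inc R_2 \]
lies in the generic stalk of $a_*\cO_X(2M+2N)$, so it has finite dimension. For fixed $y$, the $z\in R'$ with $zy$ negligible form a subspace. By \eqref{eq:nondeg}, there are thus finitely many $y_j\in S_{-1,\epsilon_j}$ such that for each $z\in R'\setminus\fp$, some $zy_j$ is not negligible.

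Let $x\in H_\gamma(M+N)$ and $x'\in H_{\gamma'}(M+N)$ be non--negligible. Then $\overline{xx'}\neq0$, so some $xx'y_j\in S_{1,\gamma+\gamma'+\epsilon_j}$ is not negligible. Hence $\Xi_1+\Xi_1\inc\bigcup_j(W-\epsilon_j)$. Taking closures gives $\dim(W+W)=\dim W$.

Let $\hB$ be a component of $W$ of maximal dimension. For any component $Y$, the irreducible closed set $\hB+Y$ contains both $\hB$ and $Y$, and has dimension at most $\dim\hB$. So it equals $\hB$. Thus $W=\hB=\hB+\hB$ is an abelian subvariety. To summarize,
\begin{equation}\label{eq:Xi}
\Xi\inc\hB,\quad\text{and $\Xi_1$ is dense in $\hB$.}
\end{equation}

\medskip\noindent\textbf{Step 4:} \emph{Proof of \textup{(b)} and \textup{(c)}.}

Let $z_i=\sum_{\alpha\in i}f_\alpha^px_\alpha\in R_p$. Take $y\in S_{1-p,\epsilon}$ and $\delta\in\Lambda$ with $p\delta=\epsilon$. Then
\[ \Phi_\delta(z_iy)=\sum_{\alpha\in i}f_\alpha\,\Phi_{\delta-\alpha}(x_\alpha y),\qquad\text{with }\Phi_{\delta-\alpha}(x_\alpha y)\in S_{1,\delta-\alpha}. \]
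By \eqref{eq:Xi}, this is negligible unless $i\inc\delta+\hB$, which happens for at most one coset $i$. The sum over all $i$ is zero, so every $\Phi_\delta(z_iy)$ is negligible. As $\delta$ and $y$ are arbitrary, \eqref{eq:negl} and \eqref{eq:nondeg} give $z_i\in\fp$. This is (b).

For $y\in\cE$, the $p$'th power of \eqref{eq:linear} reads $\sum_\alpha y_\alpha^p(1-s_{-\alpha}^p)=0$. By (b), we get $y_i=\sum_{\alpha\in i}y_\alpha\overline{s}_{-\alpha}$ in $\cL^{\perf}$. The right--hand side lies in $\cL$, which proves (c).

\medskip\noindent\textbf{Step 5:} \emph{Proof of \textup{(d)}.}

Consider the field $\cL'=\sum_{\beta\in\hB[p]}\cL_\beta\inc\cL^{1/p}$. Let $y\in\cE$ and $y_\alpha\neq0$, and let $i$ be the coset of $\alpha$. Then $y_i/y_\alpha$ is a non--zero element of $\cL'$, so $y_\alpha\in\cL'$ by (c). Hence $\cF_\alpha\inc\cL'$ for all $\alpha\in\Gamma$, and so $\overline{v}\in\cL'$. Write $1/\overline{v}=\sum_{\beta\in\hB[p]}c_\beta$ with $c_\beta\in\cL_\beta$.

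Let $\gamma\in\Xi_1$, and let $x\in H_\gamma(M+N)$ be non--negligible. Choose $\delta$ with $p\delta=\gamma$ such that $\Phi_\delta(x)$ is not negligible. Then $\delta\in\hB$ by \eqref{eq:Xi}, and
\[ 0\neq\Phi_\delta(\overline{x})=\sum_{\beta\in\hB[p]}\Phi_\delta(\overline{x\rho}\,c_\beta^p)=\sum_{\beta\in\hB[p]}c_\beta\,\Phi_{\delta-\beta}(\overline{x\rho}). \]
So $\Phi_{\delta-\beta}(x\rho)\neq0$ for some $\beta\in\hB[p]$. Since $x\rho\in H_\gamma((p+1)M)$, this element lies in $H_{\delta-\beta}(2M)$ by \eqref{eq:poles}. We have shown that $\Xi_1\inc p(\hB\cap V^0(2M))$. By \eqref{eq:Xi}, the closed set $\hB\cap V^0(2M)$ is all of $\hB$.
\end{proof}

\subsection{The Albanese morphism is a fibration}

\begin{proof}[Proof of Theorem \ref{thmA}]
It is enough to show that $\Gamma=0$. Indeed, then $\cE=\cF$, so $\cF$ is algebraically closed in $\cK$ by Baudin's theorem. As $A$ is normal, this means that $a_*\cO_X=\cO_A$.

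Suppose that $0\neq\alpha_0\in\Gamma$. The element $v=s_{\alpha_0}-1$ is non--zero, because $\cK_{\alpha_0}\cap\cK=0$. Let $(R,\fp)$ and $\hB$ be given by Proposition \ref{prop:center} for this $v$. We use the notations of Section \ref{sec:spec}. For a coset $i$ of $\hB[p]$, set
\[ P_i\coloneqq\sum_{\alpha\in\Sigma\cap i}s_\alpha\in T, \]
and let $\sigma_i\in\cA$ be its image. Thus $\sigma=\sum_i\sigma_i$ is the decomposition of $\sigma$ for the grading by $\hA[p]/\hB[p]$. The index $0$ denotes the trivial coset.

\medskip\noindent\textbf{Step 1:} \emph{The element $\sigma_0$ is a unit.}

We have $P_0\neq0$ since $0\in\Sigma$, so $P_0^2\neq0$. By Proposition \ref{prop:moving}(a), each homogeneous component of $P_0^2$ is zero or a monomial. Lemma \ref{lem:lift} gives $\sigma_0^2\neq0$, and hence $\sigma_0\sigma\neq0$. We conclude by Lemma \ref{lem:sigma}.

\medskip\noindent\textbf{Step 2:} \emph{For $y\in\cE$ and any coset $i$, at most one $y_\alpha$ with $\alpha\in i$ is non--zero.}

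We may assume that $y_i\neq0$. Since $y_i\in\cL$, we can form $w=y_i^{-1}\otimes y_i\in\cA$. It has degree $i$ for the grading by cosets, and $\mu(w)=1$. By Lemma \ref{lem:sigma}, we have $w\sigma=\sigma$. Therefore
\[ \sigma_i=w\sigma_0,\qquad \sigma_0=w\sigma_{-i},\qquad \sigma_i\sigma_{-i}=\sigma_0^2. \]
In particular, every element of $\Sigma$ in one of the cosets $\pm i$ is paired. Proposition \ref{prop:moving}(a) and Lemma \ref{lem:lift} now give
\[ P_iP_{-i}=P_0^2\quad\text{in }T. \]

The monomials with degree in $\hB[p]$ span a Laurent polynomial subring $T_0\inc T$. Pick a monomial $m$ of $P_i$, so that $m^{-1}P_i$, $mP_{-i}$ and $P_0$ lie in $T_0$. Write $m^{-1}P_i/P_0=Q/Q'$ with $Q,Q'\in T_0$ coprime. Then $mP_{-i}/P_0=Q'/Q$, so both $Q$ and $Q'$ divide $P_0$. Thus for some $Q''\in T_0$,
\[ P_0=QQ'Q'',\qquad P_i=mQ^2Q'',\qquad P_{-i}=m^{-1}Q'^2Q''. \]

We claim that $Q$ is a monomial. For a prime divisor $E$ and $0\neq P\in T$, let $\wid_E(P)$ be the difference between the largest and the smallest value of $\ord_E$ on the monomials of $P$. This is additive in products, because $T$ is a domain. Let $x$ be the ratio of two monomials of $Q$. Since the divisors $M_\alpha=M+\dv(s_\alpha)$ are effective, we have for every $E$ that
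\[ 2\,|\ord_E(x)|\leq2\wid_E(Q)\leq\wid_E(P_i)\leq\max_{\alpha\in\Sigma\cap i}\ord_E(M_\alpha). \]
By Proposition \ref{prop:moving}(b), $x\in k$. This proves the claim. The same argument with $P_{-i}$ shows that $Q'$ is a monomial.

Hence $P_i=m'P_0$ for a monomial $m'$. As $\sigma_0$ is a unit, $w$ is the image of $m'$. So $w$ is homogeneous for the grading by $\hA[p]$, which is the assertion of this step.

\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}

By Step 2 and Proposition \ref{prop:center}(c), we have $y_\alpha\in\cL$ for all $y\in\cE$ and all $\alpha$. Hence $\cF_\alpha\inc\cL$ for all $\alpha\in\Gamma$. Taking $0\neq\varepsilon\in\cF_{\alpha_0}$ and computing in $\cL$, we find
\[ \overline{s}_{\alpha_0}=\varepsilon\,\Phi(\varepsilon^{-p})=\Phi(1)=1. \]
So $\overline{v}=0$, contradicting Proposition \ref{prop:center}(a).
\end{proof}

\subsection{Separability}

\begin{proof}[Proof of Theorem \ref{thmB}]
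Assume that $a$ is inseparable. We show that none of the listed conditions holds. Take the trivial specialization. By MacLane's criterion, $\mu\colon\cK\otimes_\cF\cF^{1/p}\to\cK^{1/p}$ is not injective. If $g\leq1$, then $[\cF^{1/p}:\cF]\leq p$, and $\cK\otimes_\cF\cF^{1/p}$ is a field by Theorem \ref{thmA}. So $g\geq2$.

By Lemma \ref{lem:sigma}, $\sigma$ is a zero divisor. Applying the same lemma to $c=\sigma$ gives $\mu(\sigma)=0$ and then
\[ \sigma^2=0. \]
Let $P=\sum_{\alpha\in\Sigma}s_\alpha\in T$. Under condition (b), each homogeneous component of $P^2\neq0$ would be zero or a monomial, contradicting Lemma \ref{lem:lift}. So (b) fails.

The component of $\sigma^2$ of degree zero is $1+\sum_{\alpha\neq0}s_\alpha s_{-\alpha}$. As $H_0(2M)=k$, there is thus $\alpha\neq0$ with $s_\alpha s_{-\alpha}\in k^\times$. Since $s_\alpha\notin k$, we have $\alpha\neq-\alpha$, so $p\neq2$. Moreover,
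\begin{equation}\label{eq:unit}
M_{\pm\alpha}=M\pm\dv(s_\alpha)\geq0.
\end{equation}
It remains to show that $d\geq2$. Set $u=s_\alpha^p\in\cK$. This function is a unit away from $M$ by \eqref{eq:unit}. Also $\Phi(u^{-1})=s_\alpha^{-1}\Phi_\alpha(1)=1$, that is,
\begin{equation}\label{eq:fixed}
C(u^{-1}s)=s.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{The function $u$ is transcendental over $\cF$.}

Otherwise, Theorem \ref{thmA} gives $\cF_{-\alpha}s_\alpha\inc\cF$, that is, $s_\alpha\in\cF_\alpha$. Apply Proposition \ref{prop:center} with $v=1$, and use part (b) for the relation with two terms given by $(f_\alpha,x_\alpha)=(s_\alpha,1)$ and $(f_0,x_0)=(1,-u)$. Since $u\in\cF^\times$ is not in $\fp$, we obtain $\alpha\in\hB$. Now $\alpha$ and $-\alpha$ are paired, and \eqref{eq:unit} gives
\[ 2\,|\ord_E(s_\alpha)|\leq\max(\ord_EM_\alpha,\ord_EM_{-\alpha}) \]
for every $E$. By Proposition \ref{prop:moving}(b), $s_\alpha\in k$, a contradiction.

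\medskip\noindent\textbf{Step 2:} \emph{The extension $\cK/\cF(u)$ is not finite.}

Suppose that it is. Let $\cK'$ be the separable closure of $\cF(u)$ in $\cK$, and choose $e$ with $\cK^{p^e}\inc\cK'$. The sheaf $\cO_X\cap\cK'$ defines a normal variety $X'$ over $A$. It comes with finite homeomorphisms $f\colon X\to X'$ and $h\colon X'\to X$ such that $f\circ h=F^e$. Their traces on top forms commute with $C$, because $C$ is the trace of the Frobenius.

Let $\eta\neq0$ be a regular top form on $A$ with $C(\eta)=\eta$. Then $\theta=\eta\wedge\dlog u$ is a non--zero top form on $X'$, fixed by $C$ and regular away from $M$. So $s'=\Tr_h(\theta)$ is fixed by $C$ and regular away from $M$, and $\Tr_f(s')=C^e(\theta)=\theta$. A top form fixed by $C$ has at most simple poles. Hence $s'/s\in H_0(2M)=k$, and in fact $s'/s\in\mathbb{F}_p^\times$ as both forms are fixed by $C$. So \eqref{eq:fixed} also holds for $s'$. Applying $\Tr_f$ gives
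\[ C(u^{-1}\theta)=\theta\neq0. \]
But $u^{-1}\theta=\pm d(u^{-1}\eta)$ is exact, so it is killed by $C$. This is a contradiction.

\medskip
By Steps 1 and 2, we have $d\geq2$.
\end{proof}

\section{Inseparable Albanese morphisms}

In this section $p$ is odd, and we drop the notations of the previous two sections.

\subsection{A general construction}

We start with the following data:
\begin{itemize}
\item a normal projective variety $Z$, with a rational top form $\omega\neq0$ such that $C(\omega)=\omega$ and $\dv(\omega)=-D_Z$ for a reduced divisor $D_Z\geq0$;
\item functions $z_1,\dots,z_r\in K(Z)^\times$ such that the forms $\dlog z_j$ are linearly independent over $k$, but linearly dependent over $K(Z)$.
\end{itemize}
Let $\Delta$ be the sum of the prime divisors along which some $z_j$ has order prime to $p$. Let $\Delta'$ be the sum of those which are not contained in $D_Z$.

Let $A$ be an ordinary abelian variety of dimension $r$. Choose $u_1,\dots,u_r\in K(A)^\times$ such that the divisors $\frac1p\dv(u_j)$ are integral and represent a basis of $\hA[p]$. The forms $\eta_j=\dlog u_j$ are then a basis of $H^0(A,\Omega^1_A)$. Let $X$ be the normalization of $A\times Z$ in the field obtained by adjoining
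\[ w_j\coloneqq(u_jz_j)^{1/p},\qquad j=1,\dots,r. \]
Let $h\colon X\to Z$ be the projection, and let $D$ be the reduced preimage of $D_Z$.

\begin{prop}\label{prop:construction}\leavevmode
\begin{enumerate}
\item We have $S^0(X,D;\cO_X(K_X+D))\neq0$.
\item For $1\leq m\leq p$, we have $P_m(X,D)=h^0(Z,\cO_Z((m-1)\Delta'))$.
\item The projection $X\to A$ is inseparable. If $b_1(Z)=0$, it is the Albanese morphism.
\item If $Z$ is a curve, then $X$ is smooth.
\end{enumerate}
\end{prop}
\begin{proof}
On $X$, we have
\begin{equation}\label{eq:forms}
\eta_j=-\dlog z_j.
\end{equation}
Consider the top form $s=\dlog w_1\wedge\dots\wedge\dlog w_r\wedge h^*\omega$. It is fixed by $C$, since the Cartier operator on closed forms is multiplicative, commutes with pullbacks and fixes logarithmic forms.

We compute $\dv(s)$. By \eqref{eq:forms}, the differential on $X$ of any $f\in K(A\times Z)$ lies in the span of the forms coming from $Z$. So $s$ does not change when we multiply $u_j$ or $z_j$ by a $p$'th power. We may therefore assume locally on $A$ that the $u_j$ are units. They are then \'etale coordinates on $A$.

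Near a smooth point of $Z$ outside $\Delta$, we may also assume that the $z_j$ are units. The scheme $\{w_j^p=u_jz_j\}$ is then \'etale over $\mathbb{G}_m^r\times Z$ through the $w_j$, so it coincides with $X$. Over such points $h$ is smooth and $\dv(s)=-D$.

Now take a general point of a component of $\Delta$. Apply the same monomial substitution, invertible modulo $p$, to the $u_j$, the $z_j$ and the $w_j$. This only rescales $s$. After such a substitution and after dividing by $p$'th powers, we may assume that $z_1$ is a local equation of $\Delta$ and that $z_2,\dots,z_r$ are units. Complete $z_1$ to \'etale coordinates $z_1,x_2,\dots,x_d$ on $Z$. Then
\[ u_1z_1,\ \dots,\ u_rz_r,\ u_1,\ x_2,\ \dots,\ x_d \]
are \'etale coordinates on $A\times Z$. So $X$ is smooth there, with coordinates $w_1,\dots,w_r,u_1,x_2,\dots,x_d$. This proves (d). From $z_1=w_1^p/u_1$, we get $dz_1=-w_1^pu_1^{-2}du_1$. Hence the order of $s$ along $\{w_1=0\}$ is $p-1$ if our component lies in $\Delta'$, and $-1$ if it lies in $D_Z$.

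Since $h$ is equidimensional, we have found that
\[ \dv(s)+D=\tfrac{p-1}{p}\,h^*\Delta'\geq0. \]
This proves (a). The generic fiber of $h$ is smooth, proper and geometrically connected, because $X\to A\times Z$ is a universal homeomorphism. So a rational function with only vertical poles comes from $Z$. As $\lfloor m(p-1)/p\rfloor=m-1$ for $1\leq m\leq p$, we obtain (b).

By \eqref{eq:forms}, the $\eta_j$ become linearly dependent over $K(X)$, so $X\to A$ is inseparable. If $b_1(Z)=0$, then $b_1(X)=b_1(A\times Z)=2r$. Hence $\Alb(X)\to A$ is an isogeny and $\alb_X$ is surjective. This isogeny is purely inseparable, since $X\to A$ has connected fibers. If it were not an isomorphism, it would kill a non--zero element of $H^0(A,\Omega_A^1)$. But $h$ is separable, so the $\eta_j$ remain linearly independent over $k$ on $X$ by \eqref{eq:forms}. This proves (c).
\end{proof}

\subsection{The examples}

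\begin{proof}[Proof of Theorem \ref{thmC}]
In each case, we apply Proposition \ref{prop:construction} to a quotient $Z=(Y\times Y')/G$ with $b_1(Z)=0$. Here $Y$ and $Y'$ are smooth and projective, and $G$ is a finite group of order prime to $p$. It acts diagonally, freely in codimension one, and preserves a top form fixed by $C$, which descends to $\omega$. The $z_j$ are $G$--invariant functions on $Y$. The preimage of $\Delta'$ has the form $\Delta_Y\times Y'$, so
\begin{equation}\label{eq:pluri}
P_m(X,D)=\dim H^0(Y,\cO_Y((m-1)\Delta_Y))^G\qquad\text{for }1\leq m\leq p.
\end{equation}

\medskip\noindent(a) Let $E$ be an ordinary elliptic curve $y^2=z(z-1)(z-\lambda)$. Take $Y=E$ and $Y'=E^{d-1}$, and let $G\inc\{\pm1\}^d$ be the group of even sign changes. Take $D_Z=0$, $z_1=z$ and $z_2=z-1$. Then $\Delta_Y$ consists of the three ramification points of $z\colon E\to\bP^1$ over $0$, $1$ and $\infty$. An even function on $E$ has even order at these points, so $P_2(X)=1$ by \eqref{eq:pluri}.

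To resolve $X$, we use the iterated Kummer construction of \cite[Section 2]{CyH07}. Let $X_1$ be the smooth threefold which Proposition \ref{prop:construction} attaches to $(E,z_1,z_2)$. The involution $-1$ of $E$ lifts to an involution $\iota_1$ of $X_1$ over $A$ which fixes $w_1$ and $w_2$. We have $X=(X_1\times E^{d-1})/G$. The fixed locus of $\iota_1$ is the reduced preimage of $E[2]$. It is a divisor, and it is smooth as $p$ is odd.

Suppose that we are given a smooth projective $X_n$ with an involution $\iota_n$ whose fixed locus is a smooth divisor. The quotient of $X_n\times E$ by $\iota_n\times(-1)$ has only transversal $A_1$--singularities. Blowing them up gives a crepant resolution $X_{n+1}$. The involution $\iota_n\times\id$ induces an involution $\iota_{n+1}$ of $X_{n+1}$. Its fixed locus is again a smooth divisor: in the charts $(x^2,x'/x)$ and $(x'^2,x/x')$ of the resolution of $\mathbb{A}^2/\pm1$, it only changes the sign of the second coordinate.

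We end up with a crepant projective resolution $X_d\to X$, so $X_d$ satisfies \eqref{hyp}. A morphism from $X_d$ to an abelian variety induces a $G$--invariant rational map on the smooth variety $X_1\times E^{d-1}$. This map is a morphism, so it descends to $X$. Hence $X_d\to A$ is the Albanese morphism, and it is inseparable. This settles $g=2$. For $g>2$, take the product with an ordinary abelian variety of dimension $g-2$.

\medskip\noindent(b) For $p=3$, use (a). For $p\geq5$, let $Y=Y'\inc\bP^{p-2}$ be the Fermat hypersurface defined by $f=x_0^{p-1}+\dots+x_{p-2}^{p-1}$. It has dimension $p-3\geq2$, trivial canonical bundle and $b_1=0$. The coefficient of $(x_0\cdots x_{p-2})^{p-1}$ in $f^{p-1}$ is $(p-1)!\neq0$. This coefficient is the Hasse invariant, so $Y$ has a nowhere vanishing top form fixed by $C$.

Let $G=(\mu_{p-1})^{p-1}/\mu_{p-1}$ act on $Y$ by scaling the coordinates. It acts on the top form through the character $\chi(\zeta)=\zeta_0\cdots\zeta_{p-2}$. Let $G$ act on $Y'$ by multiplying $x_0$ by $\chi^{-1}$. Then $G$ acts faithfully on $Y\times Y'$ and preserves a nowhere vanishing top form. As its order is prime to $p$, it acts freely in codimension one.

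Take $D_Z=0$ and $z_j=(x_j/x_0)^{p-1}$ for $1\leq j\leq p-2$. The forms $\dlog z_j$ are independent over $k$, as their residues show. They are dependent over $K(Z)$, since they come from $Y/G\cong\bP^{p-3}$. The divisor $\Delta_Y$ is the sum of the coordinate hyperplane sections, and $Y\to Y/G$ has ramification index $p-1$ along each of them. So an invariant function with poles bounded by $(p-2)\Delta_Y$ is constant. By \eqref{eq:pluri}, we have $P_m(X)=1$ for $1\leq m\leq p-1$.

\medskip\noindent(c) Take $Y=Y'=\bP^1$, with coordinates $x$ and $x'$. Let $G=\bZ/2\bZ$ act by $(x,x')\mapsto(1/x,1/x')$, and let $\omega=\dlog x\wedge\dlog x'$. Take $z_1=(x-1)^2/x$ and $z_2=(x+1)^2/x$. Then $\Delta_Y$ consists of the two ramification points $x=\pm1$ of $Y\to Y/G\cong\bP^1$. By \eqref{eq:pluri}, we have $P_m(X,D)=2\lfloor(m-1)/2\rfloor+1$ for $1\leq m\leq p$. In particular, $P_2(X,D)=1$ and $P_p(X,D)=p$.
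\end{proof}

\end{document}
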